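\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\ides}{\mathsf{ides}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathrm{D}}
\newcommand{\sF}{\mathrm{F}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\sL}{\mathrm{L}}

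\title[A short proof of the Chern--Fu--Lin theorem]{Inflations, colored Dyck
paths, and a short proof of the Chern--Fu--Lin equidistribution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Chern, Fu and Lin proved that inverse descents over
$(3124,42153,24153)$-avoiding permutations and ascents over $0021$-avoiding
inversion sequences have the same algebraic generating function, which settled
conjectures of Burstein and of Hong and Li. We give a short, self-contained
proof of their full theorem. The main ingredient is an encoding of
$0021$-avoiding inversion sequences by Dyck paths with colored up steps.
Cutting a path at its first return gives two equations, and subtracting one from
the other leads to the result. Neither catalytic variables nor the kernel method
are needed.

\smallskip\noindent\textbf{2010MSC}. 05A05, 05A15.
\end{abstract}

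\maketitle

\section{Introduction}

Pattern avoidance in permutations is a classical subject, for which we refer to
Kitaev's book \cite{Kit}. Its counterpart for inversion sequences began with the
papers of Corteel, Martinez, Savage and Weselcouch \cite{CMSW} and of Mansour
and Shattuck \cite{MS}. Many counting sequences have since been found on both
sides, and this note concerns one of them.

Write $\fS_n$ for the set of permutations of $[n]:=\{1,\ldots,n\}$, and $\bI_n$
for the set of \textit{inversion sequences} of length $n$, that is, integer
sequences $(e_1,\ldots,e_n)$ with $0\le e_i<i$. An \textit{occurrence} of a
pattern in a word is a subsequence order isomorphic to the pattern, and a word
with no occurrence \textit{avoids} it. The members of $\fS_n$ and $\bI_n$ that
avoid every pattern in a list $T$ form the sets $\fS_n(T)$ and $\bI_n(T)$.

In 2017, Burstein conjectured that the sequence
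$1,2,6,23,101,480,\ldots$, entry A218225 of \cite{OEIS}, enumerates each of
three permutation classes, the first being $\fS_n(3124,42153,24153)$. Hong and
Li \cite{HL} later conjectured that it also enumerates $\bI_n(0021)$. Chern, Fu
and Lin \cite{CFL} proved these two statements, refined by the following
statistics of $e\in\bI_n$ and $\pi\in\fS_n$:
\begin{itemize}[leftmargin=*,label=$\triangleright$]
\item \textit{the number of \textbf{asc}ents}:
$\asc(e):=|\{i\in[n-1]:e_i<e_{i+1}\}|$;
\item \textit{the number of \textbf{i}nverse \textbf{des}cents}:
$\ides(\pi):=|\{i\in[n-1]:\text{$i+1$ precedes $i$ in $\pi$}\}|$.
\end{itemize}

Let $\cA=\cA(x,t)$ be the formal power series with $\cA(0,t)=0$ and
\begin{equation}\label{eq:A}
\cA=(1+\cA)\big(x+t(1-xt)\cA^2\big).
\end{equation}
There is exactly one such series, because the coefficient of $x^n$ on the right
involves only the coefficients of $x,\ldots,x^{n-1}$ in $\cA$. At $t=1$ its
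coefficients form A218225.

\begin{theorem}[Chern--Fu--Lin]\label{th:main}
We have
\begin{equation}\label{eq:P}
\sum_{n\ge1}x^n\sum_{\pi\in\fS_n(3124,42153,24153)}t^{\ides(\pi)}=\cA(x,t)
\end{equation}
and
\begin{equation}\label{eq:I}
\sum_{n\ge1}x^n\sum_{e\in\bI_n(0021)}t^{\asc(e)}=\cA(x,t).
\end{equation}
In particular, for every $n$ the distribution of $\ides$ on
$\fS_n(3124,42153,24153)$ equals that of $\asc$ on $\bI_n(0021)$.
\end{theorem}

\begin{corollary}
Both $\fS_n(3124,42153,24153)$ and $\bI_n(0021)$ are counted by A218225.
\end{corollary}

Most of the work in \cite{CFL} goes into \eqref{eq:I}. The authors first solve a
quadratic equation for general $021$-avoiding words. They insert the solution
into a system for series in four variables, to which they apply the kernel
method. They also give a separate kernel-method proof for $t=1$, and Mansour
\cite{Man} obtained that case by generating trees. We know of no other proof of
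the refined identity.

Our purpose is to prove Theorem~\ref{th:main} with series in $x$ and $t$ alone.
We build an inversion sequence from left to right, as in the generating tree
method, and we claim no novelty for that step. The possible continuations depend
on two numbers, which we call the floor and the height. The key observation is
that the floor need not be tracked: it only decreases, so it can be recovered
from its final value and its drops. What remains is a Dyck path with colored up
steps. A different encoding by colored Dyck paths was used for $\bI_n(021)$ by
Lin and Kim \cite{LK}.

We take two ideas from \cite{CFL}, and prove all that we use of them. One is the
removal of the initial run of an inversion sequence (our Lemma~\ref{le:tail} is
their Lemma~3.1). The other is the decomposition of a permutation around its
entry $1$ by means of inflation. Thus our proof of \eqref{eq:P} condenses
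\cite[Sect.~2]{CFL}. It has three cases in place of eight, and it needs neither
their alternating length statistic nor their auxiliary series for $312$-avoiding
permutations.

\section{Burstein's first conjecture via inflations}

Put $T:=\{3124,42153,24153\}$ and let $\cP$ be the left-hand side of
\eqref{eq:P}. All permutations are nonempty. When an entry is deleted, the
remaining entries are relabeled $1,2,\ldots$ in the same relative order.

For a permutation $\sigma$ with last entry $c$ and for $\mu\in\fS_k$, the
\textit{inflation} $\sigma[\mu]$ is obtained by adding $k-1$ to the entries of
$\sigma$ larger than $c$, and replacing $c$ by $\mu_1+c-1,\ldots,\mu_k+c-1$. For
instance, $3142[21]=41532$. A permutation whose last $k$ entries form an
interval of integers is uniquely of the form $\sigma[\mu]$ with $\mu\in\fS_k$.
Directly from the definition,
\begin{equation}\label{eq:add}
\ides(\sigma[\mu])=\ides(\sigma)+\ides(\mu).
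\end{equation}

\begin{lemma}\label{le:closure}
\textup{(i)} The inflation $\sigma[\mu]$ avoids $T$ if and only if both $\sigma$
and $\mu$ do.

\textup{(ii)} No occurrence of a pattern of $T$ in a permutation uses an entry
$1$ in one of the last two positions, or an entry $2$ in the last position.
\end{lemma}

\begin{proof}
(i) Both $\sigma$ and $\mu$ occur in $\sigma[\mu]$. Conversely, an occurrence of
$\tau\in T$ in $\sigma[\mu]$ meets the copy of $\mu$ in a suffix of $\tau$ whose
letters form an interval. None of $24$, $124$, $53$, $153$, $2153$, $4153$ is an
interval. So this suffix has at most one letter or is all of $\tau$, and $\tau$
occurs in $\sigma$ or in $\mu$.

(ii) In each pattern of $T$, the smallest letter is followed by two letters, and
the last letter is at least $3$.
\end{proof}

\begin{lemma}\label{le:shape}
Let $\pi=u\,1\,v$ avoid $T$, and let $k\ge0$ be maximal such that $2,\ldots,k+1$
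all lie in $v$. If $k\ge1$, these are the last $k$ entries of $\pi$, in some
order. If $k=0$, the entries of $v$ form an interval, possibly empty.
\end{lemma}

\begin{proof}
If $a<b<c$ with $b$ in $u$ and $a,c$ in $v$, then $c$ precedes $a$, as otherwise
$b\,1\,a\,c$ is an occurrence of $3124$.

Let $k\ge1$. If $v$ has an entry $c>k+1$, then $k+2$ lies in $u$ and $c>k+2$.
Hence $c$ precedes each of $2,\ldots,k+1$.

Let $k=0$. If $v$ is not an interval, there are $a<b<c$ as above, and $2$ lies
in $u$. Then $\pi$ contains $2\,b\,1\,c\,a$ or $b\,2\,1\,c\,a$, an occurrence of
$24153$ or $42153$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:P}]
Call a $T$-avoiding permutation $\pi=u\,1\,v$ \textit{reduced} if $k=0$ in
Lemma~\ref{le:shape}, and let $\cR$ be the contribution of the reduced
permutations to $\cP$. We distinguish three cases.

\textbf{(1).} \textit{$v$ is empty.} Either $\pi=1$, or deleting the final $1$
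removes one inverse descent and, by Lemma~\ref{le:closure}(ii), leaves an
arbitrary $T$-avoiding permutation. The contribution is $\cE:=x+xt\cP$.

\textbf{(2).} \textit{$v$ is nonempty and $k=0$.} By Lemma~\ref{le:shape},
$\pi=\sigma[\mu]$ with $|\mu|=|v|$, where $\sigma$ has $1$ in its second last
position and does not end in $2$. Deleting this $1$ leaves a permutation $\rho$
that does not end in $1$, and $\ides(\sigma)=\ides(\rho)+1$. By
Lemma~\ref{le:closure}, each pair $(\rho,\mu)$ of $T$-avoiding permutations with
$\rho$ not ending in $1$ arises exactly once. Since $|\pi|=|\rho|+|\mu|$, the
contribution is $t(\cP-\cE)\cP$ by \eqref{eq:add}.

\textbf{(3).} \textit{$k\ge1$.} By Lemma~\ref{le:shape}, $\pi=\sigma[\mu]$ with
$|\mu|=k$, where $\sigma$ ends in $2$, and either $\sigma=12$ or $3$ precedes
$1$ in $\sigma$. Deleting the $2$ leaves a reduced permutation $\rho$. We have
$\ides(\sigma)=\ides(\rho)$, since for $\sigma\ne12$ the subsequence $312$ of
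$\sigma$ becomes $21$, and each has one inverse descent. By
Lemma~\ref{le:closure}, each pair $(\rho,\mu)$ with $\rho$ reduced and $\mu$
avoiding $T$ arises exactly once. Again $|\pi|=|\rho|+|\mu|$, so the
contribution is $\cR\cP$.

The first two cases give
\[
\cR=\cE+t(\cP-\cE)\cP=x+t(1-xt)\cP^2,
\]
and the third gives $\cP=(1+\cP)\cR$. Thus $\cP$ satisfies \eqref{eq:A}.
\end{proof}

\section{Colored Dyck paths}

We consider words in three up steps $\sL$, $\sF$, $\sH$ and one down step $\sD$.
Such a word is a \textit{Dyck path} if it has equally many up and down steps,
and no prefix has more down steps than up steps.

\begin{definition}
A Dyck path, possibly empty, is \textit{admissible} if no two adjacent steps
form $\sD\sL$, $\sD\sF$ or $\sH\sF$.
\end{definition}

For an admissible path $\gamma$, let $|\gamma|_X$ be the number of its steps
equal to $X$, and define
\begin{itemize}[leftmargin=*,label=$\triangleright$]
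\item \textit{the number of $\sH$-\textbf{run}s}: $\run(\gamma)$ counts the
steps $\sH$ not immediately preceded by another $\sH$;
\item \textit{the \textbf{w}eigh\textbf{t}}:
$\wt(\gamma):=x^{|\gamma|_{\sL}+|\gamma|_{\sH}}\,(xt)^{|\gamma|_{\sF}}\,
t^{\run(\gamma)}$.
\end{itemize}
Let $\cL$ and $\cH$ be the total weights of the admissible paths that begin with
$\sL$ and with $\sH$, respectively.

\begin{lemma}\label{le:paths}
With $r:=x(1+\cH)$, we have
\begin{align}
\cL&=r\,(1+\cL+t\cL+\cH),\label{eq:L}\\
\cH&=r\,(t+t\cL+\cH).\label{eq:H}
\end{align}
\end{lemma}

\begin{proof}
Changing an initial $\sL$ to $\sF$ shows that the admissible paths beginning
with $\sF$ have total weight $t\cL$.

Cut a nonempty Dyck path at its first return, writing it as
$X\alpha\,\sD\,\beta$ with $X$ an up step and $\alpha,\beta$ Dyck paths. It is
admissible exactly when $\alpha$ and $\beta$ are admissible, $\beta$ is empty or
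begins with $\sH$, and $X\alpha$ does not begin with $\sH\sF$. The choice of
$\beta$, together with the factor $x$ for the step $X$, contributes $r$.

If $X=\sL$, then $\alpha$ is empty or begins with any of $\sL$, $\sF$, $\sH$,
which gives \eqref{eq:L}. If $X=\sH$, then $\alpha$ is empty or begins with
$\sL$ or $\sH$. The step $X$ adds an $\sH$-run in the first two cases only,
which gives \eqref{eq:H}.
\end{proof}

\section{Hong and Li's conjecture via Dyck paths}

Let $\cI$ be the left-hand side of \eqref{eq:I}. Every inversion sequence can be
written in exactly one way as
\[
e=(0,1,\ldots,m,w_1,w_2,\ldots),
\]
where $m\ge0$ and the \textit{tail} $w=w_1w_2\cdots$ is empty or has $w_1\le m$.

\begin{lemma}\label{le:tail}
An inversion sequence avoids $0021$ if and only if its tail avoids $021$.
\end{lemma}

\begin{proof}
If $a\,a\,c\,b$ is an occurrence of $0021$, then the second $a$ lies in the
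tail, so the tail contains $021$. Conversely, let $a\,c\,b$ be an occurrence of
$021$ in the tail. We may assume $a\le m$, since otherwise $a$ can be replaced
by $w_1$. Then $a$ also appears before the tail, and $e$ contains $0021$.
\end{proof}

Let $e\in\bI_n(0021)$ have tail $w$. Call an integer $v$ \textit{blocked} if
$w_p<v<w_q$ for some $p<q$; this says that appending $v$ to $w$ would create
$021$. We define
\begin{itemize}[leftmargin=*,label=$\triangleright$]
\item \textit{the \textbf{f}loor}: $f:=\min\{m,w_1,w_2,\ldots\}$;
\item \textit{the list} $v_0<v_1<\cdots<v_h$ of unblocked integers in
$\{f+1,\ldots,n\}$, whose last index $h$ is \textit{the \textbf{h}eight}.
\end{itemize}
No integer $v\le f$ or $v\ge n$ is blocked, so in particular $v_h=n$. If the
tail is empty, then $f=m$ and $h=0$. Otherwise $f$ is the smallest entry of the
tail.

\begin{lemma}\label{le:code}
There is a bijection $e\mapsto(f,\gamma)$ from $\bigcup_{n\ge1}\bI_n(0021)$ to
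the set of pairs in which $f$ is a nonnegative integer and $\gamma$ is an
admissible path that is empty or begins with $\sL$. If $e$ has length $n$, then
\begin{equation}\label{eq:weight}
x^nt^{\asc(e)}=x\,(xt)^f\,\wt(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Start from $(0,1,\ldots,m)$ and append the entries of the tail one at a time.
Suppose that the current sequence has length $n$, floor $f$ and list
$v_0,\ldots,v_h$. By Lemma~\ref{le:tail}, the possible next entries are exactly
those given by the following two moves.

\textbf{Low move.} \textit{Append $f-i$, where $0\le i\le f$.} The new entry
exceeds no entry of the tail, so nothing new is blocked. The floor drops by $i$,
and the list becomes
\[
f-i+1,\ldots,f,\ v_0,\ldots,v_h,\ n+1.
\]
The height becomes $h+i+1$. Record this move as $\sL\sF^i$.

\textbf{High move.} \textit{Append $v_j$, where $0\le j\le h$, provided that the
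tail is already nonempty.} The integers strictly between $f$ and $v_j$ are now
blocked, and nothing else is newly blocked. The floor is unchanged, and the list
becomes
\[
v_j,\ldots,v_h,\ n+1.
\]
The height becomes $h-j+1$. Record this move as $\sD^j\sH$.

Concatenate the records. After each move the height of the path equals the
height of the sequence, and the condition $j\le h$ says exactly that the path
does not go below zero. Add final steps $\sD$ to return to zero, and call the
result $\gamma$. It is admissible, and it is empty or begins with $\sL$. From
now on let $f$ be the floor of the completed sequence $e$. Each $\sF$ records a
drop of the floor by one, so
\begin{equation}\label{eq:m}
m=f+|\gamma|_{\sF}.
\end{equation}

Conversely, take any pair $(f,\gamma)$ as in the statement, and define $m$ by
\eqref{eq:m}. In $\gamma$, every maximal string of $\sF$'s follows an $\sL$, and
every maximal string of $\sD$'s except the final one is followed by an $\sH$.
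Hence $\gamma$ without its final $\sD$'s splits uniquely into factors $\sL\sF^i$
and $\sD^j\sH$, and the first factor, if any, is of the former kind. Perform the
corresponding moves on $(0,1,\ldots,m)$. The low moves are possible because
their drops add up to $|\gamma|_{\sF}\le m$. The high moves are possible because
$\gamma$ never goes below zero. This produces the unique preimage of
$(f,\gamma)$.

It remains to compare weights. The last entry of the current sequence is its
floor at the start and after a low move, and it is the first member of its list
after a high move. Thus a low move never creates an ascent. A high move creates
one unless $j=0$ and the previous move was high, that is, unless its $\sH$
immediately follows another $\sH$. Therefore the completed sequence has
\[
\asc(e)=m+\run(\gamma),\qquad n=m+1+|\gamma|_{\sL}+|\gamma|_{\sH}.
\]
Together with \eqref{eq:m}, these give \eqref{eq:weight}.
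\end{proof}

\begin{example}
The sequence $e=(0,1,2,3,2,4,4,1,6)$ has $m=3$ and is built as follows.
\[
\begin{array}{c|c|l|l}
\text{new entry}&\text{floor}&\text{list}&\text{record}\\ \hline
 &3&4&\\
2&2&3,4,5&\sL\sF\\
4&2&4,5,6&\sD\sH\\
4&2&4,5,6,7&\sH\\
1&1&2,4,5,6,7,8&\sL\sF\\
6&1&6,7,8,9&\sD^3\sH
\end{array}
\]
So $f=1$ and $\gamma=\sL\sF\,\sD\sH\,\sH\,\sL\sF\,\sD^3\sH\,\sD^3$, with
$\wt(\gamma)=x^7t^4$. Both sides of \eqref{eq:weight} equal $x^9t^5$.
\end{example}

\begin{proof}[Proof of \eqref{eq:I}]
Summing \eqref{eq:weight} over all pairs $(f,\gamma)$ gives
\begin{equation}\label{eq:IL}
(1-xt)\,\cI=x(1+\cL).
\end{equation}
Subtracting \eqref{eq:H} from \eqref{eq:L} gives $\cL-\cH=r(1+\cL)-rt$, that is,
\[
(1-r)(1+\cL)=1+\cH-rt.
\]
Multiply by $x$. By \eqref{eq:IL} and the definition of $r$, the result is
$(1-r)(1-xt)\,\cI=(1-xt)\,r$, so
\[
\cI=\frac{r}{1-r}.
\]
Now \eqref{eq:H} reads $\cH=t\,\cI\,(1+\cL)$, and \eqref{eq:IL} yields
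\[
r=x+x\cH=x+t(1-xt)\,\cI^2.
\]
Since $\cI=(1+\cI)\,r$, the series $\cI$ satisfies \eqref{eq:A}. This completes
the proof of Theorem~\ref{th:main}.
\end{proof}

\section{Conclusion}

Both halves of the proof pass through the series $\cR=r=\cA/(1+\cA)$. In
\cite[Sect.~5]{CFL} this series arises as a root of a cubic kernel equation.
Here it counts reduced permutations, and, after division by $x$, admissible
paths that are empty or begin with $\sH$.

Our argument does not cover the other two triples in Burstein's conjecture,
$(2134,42153,24153)$ and $(2143,42135,24135)$, which are not part of
Theorem~\ref{th:main}. Lemma~\ref{le:closure}(i) fails for them, since
$2134=213[12]$ and $2143=213[21]$.

\end{document}
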